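\documentclass[11pt]{article}

\usepackage[text={390pt, 592pt}, centering]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcounter{lemma}
\newenvironment{lemma}{\medbreak\refstepcounter{lemma}\emph{Lemma \thelemma.}}{\medbreak}
\newcounter{theorem}
\newenvironment{theorem}{\medbreak\refstepcounter{theorem}\emph{Theorem \thetheorem.}}{\medbreak}
\newenvironment{proof}{\emph{Proof.}}{$\square$\medbreak}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\noindent{\LARGE \bfseries Leaper Frameworks\\ and Periodic Functions}\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} \parbox{352pt}{\setlength{\parindent}{12pt} \footnotesize \emph{Abstract}. Let $p$ and $q$ be coprime positive integers of opposite parity. Nikolai Beluhov proved in 2019 that the framework formed by the moves of the $(p, q)$-leaper is rigid on the square grid of side $2(p + q) - 1$, as Solymosi and White had conjectured, and that it becomes flexible when one row is taken away.

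We give a short, self-contained proof of both theorems. The flexion is assembled from four periodic functions, each of which solves a difference equation on a finite cyclic group. The argument treats all these leapers alike, and it shows that taking away a single joint is already enough.} \end{center}

\section{Introduction} \label{intro}

Pin some rods together at their ends, in the plane, and let them turn about the pins. The result is a bar-and-joint framework. It is called flexible or rigid according to whether or not it can move continuously into a different shape.

Chess supplies a family of examples. The $(p, q)$-leaper is the piece whose moves are $(\pm p, \pm q)$ and $(\pm q, \pm p)$, the knight being the case $(1, 2)$. With a joint at each cell of a rectangular grid and a bar along each move, we get a leaper framework. Throughout, $p < q$ are coprime positive integers of opposite parity. The two arithmetic conditions say that the leaper is free, that is, able to reach every cell of the infinite board \cite{K}.

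J\'{o}zsef Solymosi and Ethan White \cite{SW} proved that the knight's framework on the $5 \times 5$ grid is infinitesimally rigid. They conjectured the same for the $(p, q)$-leaper whenever both sides of the grid are at least $2(p + q) - 1$. Nikolai Beluhov \cite{B} proved their conjecture. He also showed that the framework is flexible on the grid of sides $2(p + q) - 2$ and $2(p + q) - 1$, and on every smaller grid with more than one cell. These are the two main theorems of \cite{B}, and we know of no other proof of either.

Flexibility is the harder half, and it takes up Sections 5--8 of \cite{B}. There, the unknowns are the vectors along the bars, so every cycle of the graph has to be made to close up. This involves bounding the number of independent cycle conditions by edge deletions, finding a basis for them by means of explicit long cycles, studying these cycles arithmetically, and computing the rank of a $14 \times 16$ matrix. The case $p = 1$ needs a second round of calculations.

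Here we write down the positions of the joints instead, so that cycles close up by themselves. What makes this possible is Lemma \ref{box}, an observation about the bounding box of a lattice parallelogram. It yields periodic functions which respect every rhombus of the framework, and it leaves us with four equations whose Jacobian is invertible by inspection. We also get a stronger statement: the rigid square framework becomes flexible on the removal of one joint. This is proved in \cite{B} for $p = 1$, and the least number of joints needed in general is posed there as a question.

Several ingredients are borrowed. The use of rhombuses comes from \cite{SW}. Nets, and the idea of arranging them in a cycle which the boundary of the grid cuts in one or two places, come from \cite{B}. Our proof of rigidity is a condensed form of Beluhov's, without its explicit cycles and rank computation. The choice of the joint to remove and the appeal to the Implicit Function Theorem are his as well. Looking for a flexion among symmetric placements is a standard device \cite{S}, which \cite{B} applies once flexibility has been established. Finally, Lemma \ref{classes}(a) is a relative of the Fine--Wilf periodicity theorem \cite{FW} and of its multidimensional form \cite{ST}. We rely on no result of these papers.

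Section \ref{prelim} fixes the definitions and Section \ref{nets} contains the combinatorics. Rigidity follows in Section \ref{rigid} and flexibility in Section \ref{flex}. Section \ref{further} mentions some remaining questions.

\section{Preliminaries} \label{prelim}

A \emph{cell} is a point of $\Z^2$. A \emph{grid} is a product of two finite intervals of integers; its \emph{width} and \emph{height} are its numbers of columns and rows. For $z = (x, y)$, we write $\bar z = (-x, y)$ for the mirror image of $z$.

We orient all moves upwards, which leaves four \emph{directions}. Of these, $(p, q)$ and $(q, p)$ are the \emph{right} directions, and $(-p, q)$ and $(-q, p)$ are the \emph{left} ones. Given a direction $e$, let $e'$ be the other direction on the same side.

Let $A$ be a finite set of cells. The framework $\mathcal{F}_A$ has a joint at each cell of $A$, and a bar from $z$ to $z + e$ whenever $e$ is a direction and both cells are in $A$. For a function $f$ on $A$, put \[\Delta_e f(z) = f(z + e) - f(z)\] wherever this makes sense.

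A \emph{flexion} of $\mathcal{F}_A$ is a continuous family of maps $F_t : A \to \R^2$, where $0 \le t \le \varepsilon$ and $\varepsilon > 0$, such that $F_0$ is the identity, every $F_t$ preserves the lengths of all bars, and no $F_t$ with $t > 0$ preserves all distances. The framework is \emph{flexible} if it has a flexion, and \emph{rigid} if it has none.

There are two stronger forms of rigidity. We call $\mathcal{F}_A$ \emph{globally rigid with distinctness} if every injective map $A \to \R^2$ which preserves the lengths of all bars preserves all distances. This implies rigidity, since a flexion is injective for small $t$. An \emph{infinitesimal motion} is a map $I : A \to \R^2$ with $e \cdot \Delta_e I = 0$ for all directions $e$. We call $\mathcal{F}_A$ \emph{infinitesimally rigid} if every infinitesimal motion is affine with a skew-symmetric linear part.

Let $e_1$ and $e_2$ be distinct directions. The cells $z$, $z + e_1$, $z + e_1 + e_2$, $z + e_2$ form the \emph{$(e_1, e_2)$-rhombus} with \emph{base} $z$. A function $f$, with values in $\R$ or $\R^2$, is \emph{flat} on $A$ if \[\Delta_{e_1}\Delta_{e_2} f(z) = 0\] for every such rhombus contained in $A$. Affine functions are flat, and so are linear combinations of flat functions. The next lemma, from \cite{SW} and \cite{B}, explains our interest in them.

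\begin{lemma} \label{rhombus} Every infinitesimal motion $I$ of $\mathcal{F}_A$ is flat on $A$. So is every injective map $F : A \to \R^2$ which preserves the lengths of all bars. \end{lemma}

\begin{proof} The vector $\Delta_{e_1}\Delta_{e_2} I(z)$ is a difference of two values of $\Delta_{e_1} I$, and hence orthogonal to $e_1$. Likewise it is orthogonal to $e_2$, so it vanishes. The image of a rhombus under $F$ has four distinct vertices and four equal sides, so it is a parallelogram. \end{proof}

From now on, let $n = p + q$ and \[\Phi = \{(x, y) \in \Z^2 \mid -n < x < n,\ 0 < y < 2n\}.\] This is a square grid of side $2n - 1$, and $m = (0, 1)$ is the middle cell of its bottom row. We obtain $\Phi^*$ from $\Phi$ by removing $m$, and $\Psi$ by removing the whole bottom row. Note that a rhombus in $\Phi$ can meet the bottom row only at its base.

\section{Nets} \label{nets}

Let $r$ be a right direction and $l$ a left one. We write $\Lambda = \Lambda(r, l)$ for the lattice generated by the \emph{other} two directions, $r'$ and $l'$. Its cosets are called \emph{nets}, and they form a finite group $G = \Z^2/\Lambda$. The nets of \cite{B} are those with $l = \bar r$; we shall need all four pairs.

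\begin{lemma} \label{cyclic} Each of $r$ and $l$ generates $G$. \end{lemma}

\begin{proof} Any three directions include two mirror images, with determinant $\pm 2pq$, and two perpendicular vectors, with determinant $\pm(p^2 + q^2)$. The index of the lattice generated by the three directions divides both of these coprime numbers. \end{proof}

\begin{lemma} \label{box} Let $B$ be the set of the bases of all $(r, l)$-rhombuses in $\Phi$. Then $B$ is disjoint from $\Lambda$ and meets every other net. Moreover, $B \cap (m + \Lambda) = \{m\}$. In particular, $m \notin \Lambda$. \end{lemma}

\begin{proof} Write $r = (a, b)$ and $l = (-c, d)$, so that $r' = (b, a)$ and $l' = (-d, c)$. Since $a + b = c + d = n$, \[B = \{(x, y) \in \Z^2 \mid -d < x < b,\ 0 < y < a + c\}.\] These are the cells strictly inside the bounding box of the parallelogram spanned by $r'$ and $l'$, and $m$ is one of them. Every net has a representative $\lambda r' + \mu l'$ with $0 \le \lambda, \mu < 1$, which lies in $B$ unless it is the origin.

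Now let $z = ir' + jl'$ be a nonzero point of $\Lambda$ in the strip $-d < x < b$. The inequalities $-d < ib - jd < b$ show that $i \ge 1$ if and only if $j \ge 1$. Hence the second coordinate $ia + jc$ of $z$ is either at least $a + c$ or at most $-1$. In both cases, neither $z$ nor $m + z$ is in $B$. The origin is not in $B$ either. \end{proof}

For the rest of this section, we fix a right direction $r = (a, b)$ and take $l = \bar r$. Thus $\Lambda$ is generated by $(b, a)$ and $(-b, a)$.

\begin{lemma} \label{paths} Let $A$ be a grid of width at least $2b$ and height at least $2a$. Then $A$ meets every net, and any two cells of $A$ in the same net are joined by a path in $A$ with steps $(\pm b, \pm a)$. \end{lemma}

\begin{proof} The first claim holds because $\Lambda$ contains $(2b, 0)$ and $(0, 2a)$. Two cells in the same net differ by $(ib, ja)$, with $i$ and $j$ of the same parity. Join their first coordinates by $|i|$ steps of size $b$, and their second coordinates by $|j|$ steps of size $a$. Lengthen the shorter walk to match the longer one by stepping back and forth, for which $A$ has room. Then perform the two walks simultaneously and erase any loops. \end{proof}

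Put $z_1 = m + (-p, q)$ and $z_2 = m + (-q, p)$. The four bars which leave $z_1$ and $z_2$ in the two right directions will be our \emph{test bars}. Each is an upper side of a rhombus in $\Phi$ with base $m$, and therefore lies in $\Psi$.

\begin{lemma} \label{classes} (a) If $f$ is flat on $\Phi$, then $\Delta_r f$ is constant.

(b) If $f$ is flat on $\Phi^*$, then every value of $\Delta_r f$ on a bar of $\mathcal{F}_{\Phi^*}$ equals $\Delta_r f(z_1)$ or $\Delta_r f(z_2)$. \end{lemma}

\begin{proof} Let $g = \Delta_r f$. By flatness, $g$ takes equal values at any two cells of its domain which differ by a direction other than $r$.

(a) The domain of $g$ is the grid \[\Gamma = \{(x, y) \in \Z^2 \mid -n < x < b,\ 0 < y < n + a\},\] of width $2b + a - 1$ and height $2a + b - 1$. By Lemma \ref{paths}, $g$ takes exactly one value on each net, so we may view it as a function on $G$. By Lemma \ref{cyclic}, the steps $z \to z + l$ arrange $G$ in a single cycle. We have $g(z) = g(z + l)$ for all $z \in B$, and by Lemma \ref{box} this covers every step of the cycle except the one which leaves $\Lambda$. A cycle with one step deleted is still connected, so $g$ is constant.

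(b) Now the domain is $\Gamma \setminus \{m\}$. Exactly one of the cells $m + (\pm b, \pm a)$ is in $\Gamma$, namely $m + (-b, a) = m + l'$. Hence $m$ is never an inner vertex of a path from Lemma \ref{paths}, and $g$ is again a function on $G$. This time $g(z) = g(z + l)$ holds for $z \in B \setminus \{m\}$, so we must also delete the step which leaves $m + \Lambda$. The cycle falls into two arcs, and $g$ is constant on each. One arc contains the net of $m + l$. The other contains the net of $m$, which is also that of $m + l'$. Finally, $\{m + l, m + l'\} = \{z_1, z_2\}$. \end{proof}

\section{Rigidity} \label{rigid}

We can now prove Solymosi and White's conjecture, in the strong form given by Theorem 1 and Corollary 3 of \cite{B}.

\begin{theorem} \label{rigidity} Let $A$ be a grid both of whose sides are at least $2(p + q) - 1$. Then $\mathcal{F}_A$ is infinitesimally rigid and globally rigid with distinctness. In particular, it is rigid. \end{theorem}

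\begin{proof} We first show that a flat function $f$ on $\Phi$ is affine. By Lemma \ref{classes}(a) and its mirror image, $\Delta_e f$ is constant for each direction $e$. After subtracting a linear function, we may assume that this constant is zero for $e = (\pm q, p)$. Take $r = (p, q)$ and $l = \bar r$. By Lemma \ref{paths}, $f$ is now a function on $G$. Since $\Gamma$ meets every net, each step $z \to z + r$ around the cyclic group $G$ changes $f$ by the same amount. These changes sum to zero, so $f$ is constant, as required.

The grid $A$ is covered by the translates of $\Phi$ which it contains, and two translates one unit apart share three noncollinear cells. So every flat function on $A$ is affine, too.

By Lemma \ref{rhombus}, this applies to every infinitesimal motion, and to every injective map which preserves the lengths of all bars. Let $M$ be the linear part. Then the quadratic form $z \cdot Mz$ in the first case, or $|Mz|^2 - |z|^2$ in the second, vanishes at the four directions. They are pairwise nonparallel, so the form is zero. Hence $M$ is skew-symmetric in the first case and orthogonal in the second. \end{proof}

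\section{Flexibility} \label{flex}

The following statement contains Theorems 6 and 9 of \cite{B}, and removes the assumption $p = 1$ from the latter.

\begin{theorem} \label{flexibility} The framework $\mathcal{F}_{\Phi^*}$ is flexible. So is $\mathcal{F}_A$ for every grid $A$ with more than one cell whose height is at most $2(p + q) - 2$ and whose width is at most $2(p + q) - 1$. \end{theorem}

Height and width may of course be exchanged. Together with Theorem \ref{rigidity}, this recovers Beluhov's classification: on the square grid of side $k \ge 2$, the leaper framework is rigid exactly when $k \ge 2(p + q) - 1$.

For the proof, we need flat functions on $\Phi^*$ which are not affine. By Lemma \ref{box}, the bases of the $(r, l)$-rhombuses in $\Phi^*$ miss two nets. So we look for a periodic function whose failure to be flat is confined to those two nets.

\begin{lemma} \label{periodic} Let $r$ be any right direction and $l$ any left one, and let $\Lambda = \Lambda(r, l)$. There is a unique $\Lambda$-periodic function $f = f_{r, l} : \Z^2 \to \R$ which sums to zero over $G$ and satisfies \[\Delta_r \Delta_l f = \begin{cases} 1 & \text{on } m + \Lambda,\\ -1 & \text{on } \Lambda,\\ 0 & \text{elsewhere.} \end{cases}\] It is flat on $\Phi^*$. Moreover, $\Delta_{r'} f = 0$ and $\Delta_r f(z_1) \neq \Delta_r f(z_2)$. \end{lemma}

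\begin{proof} Consider the space of real functions on $G$ with sum zero. Both $\Delta_r$ and $\Delta_l$ map it to itself. By Lemma \ref{cyclic}, they are injective on it, and hence bijective. The right-hand side above belongs to this space, which gives existence and uniqueness.

Periodicity means that $\Delta_{r'} f = \Delta_{l'} f = 0$, so flatness needs checking only on the $(r, l)$-rhombuses. Those in $\Phi^*$ have their bases in $B \setminus \{m\}$, where $\Delta_r \Delta_l f$ vanishes by Lemma \ref{box}. Lastly, since $l'$ is a period, \[\Delta_r f(m + l) - \Delta_r f(m + l') = \Delta_r \Delta_l f(m) = 1,\] and the two cells on the left are $z_1$ and $z_2$ in some order. \end{proof}

\emph{Proof of Theorem \ref{flexibility}.} Let $r_1 = (p, q)$ and $r_2 = (q, p)$, and define \[u = f_{r_1, \bar r_2} - f_{r_2, \bar r_1}, \qquad v_1 = f_{r_1, \bar r_1}, \qquad v_2 = f_{r_2, \bar r_2}.\] Since $\bar m = m$, uniqueness in Lemma \ref{periodic} gives $f_{r, l}(\bar z) = f_{\bar l, \bar r}(z)$. Thus $u$ is odd in $x$, while $v_1$ and $v_2$ are even in $x$. For real parameters $t$, $\alpha$, $\beta$, $\gamma_1$, $\gamma_2$, place the cell $z = (x, y)$ at \[F(z) = \bigl(\alpha x + t u(z),\ \beta y + \gamma_1 v_1(z) + \gamma_2 v_2(z)\bigr).\]

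The map $F$ commutes with the mirror reflection, so it preserves the lengths of all bars of $\mathcal{F}_{\Phi^*}$ as soon as it does so for those in the right directions. It is also flat on $\Phi^*$, so by Lemma \ref{classes}(b) we need only consider the four test bars. Write $r_i = (a_i, b_i)$. As $\Delta_{r_1} v_2 = \Delta_{r_2} v_1 = 0$, the conditions on the test bars read \[\bigl(a_i \alpha + t\,\Delta_{r_i} u(z_j)\bigr)^2 + \bigl(b_i \beta + \gamma_i\,\Delta_{r_i} v_i(z_j)\bigr)^2 = p^2 + q^2, \qquad i, j \in \{1, 2\}.\]

They hold at $t = 0$ and $(\alpha, \beta, \gamma_1, \gamma_2) = (1, 1, 0, 0)$, where $F$ is the identity. At that point, a vector $(\xi, \eta, \zeta_1, \zeta_2)$ in the kernel of the Jacobian with respect to $(\alpha, \beta, \gamma_1, \gamma_2)$ satisfies \[a_i^2 \xi + b_i^2 \eta + b_i \zeta_i\,\Delta_{r_i} v_i(z_j) = 0, \qquad i, j \in \{1, 2\}.\] Since $\Delta_{r_i} v_i(z_1) \neq \Delta_{r_i} v_i(z_2)$, we get $\zeta_1 = \zeta_2 = 0$. What remains is $p^2 \xi + q^2 \eta = q^2 \xi + p^2 \eta = 0$, whence $\xi = \eta = 0$. The Jacobian is therefore invertible, and the Implicit Function Theorem solves the four equations for $\alpha$, $\beta$, $\gamma_1$, $\gamma_2$ as smooth functions of $t$ near zero. We obtain a smooth family $F_t$ which starts at the identity and preserves the lengths of all bars of $\mathcal{F}_{\Phi^*}$.

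Next we find a distance which changes. The horizontal component of the initial velocity is $w = \dot\alpha(0) x + u$. It is not identically zero on $\Psi$, because \[\Delta_{r_1} w = \dot\alpha(0) p + \Delta_{r_1} f_{r_1, \bar r_2}\] takes different values on two of the test bars. Being odd in $x$, however, $w$ vanishes on the middle column. So $\Psi$ contains two cells $z$ and $z_+ = z + (1, 0)$ with $w(z) \neq w(z_+)$, and then \[\frac{d}{dt}\Big|_{t = 0} |F_t(z_+) - F_t(z)|^2 = 2\bigl(w(z_+) - w(z)\bigr) \neq 0.\]

Hence, for small $t \ge 0$, the family $F_t$ is a flexion on every subset of $\Phi^*$ which contains $z$ and $z_+$. One such subset is $\Phi^*$ itself. A grid $A$ as in the theorem, if it has at least two columns, can be translated so as to lie in $\Psi$ and contain both cells. If $A$ has only one column, then $\mathcal{F}_A$ has several joints and no bars, and is flexible as well. $\square$

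\section{Further Work} \label{further}

Theorems \ref{rigidity} and \ref{flexibility} show that the least number of joints whose removal makes $\mathcal{F}_\Phi$ flexible is one. Section 9 of \cite{B} asks the same question about bars. It suffices to remove two of the four bars at $m$, since a joint held by just two nonparallel bars can follow any small motion of its neighbours. We have not determined whether one bar can be enough.

We have left aside the supplementary results of \cite{B}, such as the count of degrees of freedom and the rigidity of the framework on the grid of sides $p + 2q$ and $2(p + q)$. For $p \ge 2$, the latter shows that Theorem \ref{rigidity} does not list all rigid grids. Beluhov's problem of classifying them remains open, as far as we know. The construction of Lemma \ref{periodic} is available whenever the bases of the $(r, l)$-rhombuses miss at least two nets, and it may be of use there.

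\begin{thebibliography}{9}

\bibitem{B} Nikolai Beluhov, \emph{The Flexibility and Rigidity of Leaper Frameworks}, 2019, arXiv:1907.12019.

\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness Theorems for Periodic Functions}, Proceedings of the American Mathematical Society 16 (1965), 109--114.

\bibitem{K} Donald Knuth, \emph{Leaper Graphs}, The Mathematical Gazette 78 (1994), 274--297.

\bibitem{S} Bernd Schulze, \emph{Symmetry as a Sufficient Condition for a Finite Flex}, SIAM Journal on Discrete Mathematics 24 (2010), 1291--1312, arXiv:0911.2424.

\bibitem{ST} R. J. Simpson and R. Tijdeman, \emph{Multi-Dimensional Versions of a Theorem of Fine and Wilf and a Formula of Sylvester}, Proceedings of the American Mathematical Society 131 (2003), 1661--1671.

\bibitem{SW} J\'{o}zsef Solymosi and Ethan White, \emph{On Rigidity of Unit-Bar Frameworks}, 2018, arXiv:1808.04005.

\end{thebibliography}

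\end{document}
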